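\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}{Question}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tw}{tw}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf Sparse graphs of high gonality from a congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrey (SIAM J. Discrete Math. 2018) proved that, for each $k\geq 2$, the $k$-connected graphs of treewidth $k$ have unbounded gonality. We give a short proof from the definitions, in which the lower bound on gonality consists of one congruence and the pigeonhole principle. The graphs we construct realise every gonality $t\geq k$ exactly. The same method also shows that a graph of gonality 2 can have a connected subgraph of arbitrarily large gonality.
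\end{abstract}

\section{Introduction}\label{intro}

The divisor theory of Baker and Norine \cite{BN} carries many notions from algebraic curves over to graphs. One of these is gonality \cite{Baker}, which for a graph $G$ is denoted $\gon(G)$ and can be described by a chip-firing game. Van Dobben de Bruyn and Gijswijt \cite{BG} connected it to structural graph theory by proving that $\gon(G)$ is at least the treewidth $\tw(G)$. Norine \cite{Norine} asked how much further the connection goes.

\begin{qst}\label{twq}
Do connected graphs of bounded treewidth have bounded gonality?
\end{qst}

\begin{qst}\label{subq}
Among connected graphs, is gonality monotone under taking minors, or at least under taking subgraphs?
\end{qst}

Hendrey \cite{Hendrey} showed that the answers are negative. In Section \ref{twsection} we prove his main theorem in the following form, which has $\gon(G)=t$ where the original has $\gon(G)\geq t$.

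\begin{thm}\label{main}
Let $k$ and $t$ be integers with $2\leq k\leq t$. Then some $k$-connected graph $G$ satisfies $\tw(G)=k$ and $\gon(G)=t$.
\end{thm}

Hendrey's proof goes through a formula for the gonality of a graph with a universal vertex, which he evaluates for fans. It relies on reduced divisors \cite{BN} and on a lemma from \cite{BG} that joins equivalent effective divisors by a nested chain of legal moves. A second route is the scramble number of Harp, Jackson, Jensen and Speeter \cite{HJJS}. This parameter is easily seen to be large for a long path with many parallel edges \cite{HJJS} and for a large fan \cite{Rivera}, and it would also handle our graphs. The work then lies in proving that it is a lower bound for gonality, and that proof uses reduced divisors, the chain lemma and an extremal choice of divisor.

Our proof needs none of these tools, and never asks which moves are legal. We take a bipartite graph with parts $X$ and $Y$, where $|X|=t$ and the vertices of $Y$ have degree $k$. A chip on a vertex of $X$ is worth $k$ coins to that vertex, and a chip on a vertex of $Y$ is worth one coin to each of its neighbours. If the vertices of $Y$ come in groups of $kt$ twins, then firing changes the wealth of each vertex of $X$ by a multiple of $kt$. With fewer than $t$ chips there are fewer than $kt$ coins, so nobody's wealth can change. Some vertex of $X$ has fewer than $k$ coins, and therefore never holds a chip.

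Linear functions that are preserved modulo an integer by firing are classical. They are the toppling invariants of Dhar, Ruelle, Sen and Verma \cite{DRSV}, and Hendrey \cite{Hendrey} uses one to describe the divisor classes of a cycle. Our graphs are relatives of the paths with parallel edges in \cite{HJJS}. Closest in spirit is an argument of Gijswijt, Smit and van der Wegen \cite{GSW}, who deduce from the chain lemma that large bundles of parallel edges keep the number of chips on certain vertex sets constant. The contribution here is a choice of graph and weights for which the congruence alone gives such a conservation law. In Section \ref{subsection} we apply the same method to Question \ref{subq}.

\section{Preliminaries}\label{prelim}

We work with finite simple graphs, and write $[t]:=\{1,\dots,t\}$. The set of neighbours of a vertex $v$ is $N(v)$, and $N[v]:=N(v)\cup\{v\}$. A graph is {\it $k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.

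Let $G$ be a connected graph. For $A\subseteq V(G)$, let $\one_A\in\mathbb{Z}^{V(G)}$ be the indicator vector of $A$. The {\it Laplacian} of $G$ is the symmetric matrix $Q$ given by
\[
(Qw)(v)=\deg(v)\,w(v)-\sum_{u\in N(v)}w(u).
\]
A {\it divisor} is a vector $D\in\mathbb{Z}^{V(G)}$, thought of as placing $D(v)$ chips on each vertex $v$. It is {\it effective} if it has no negative entry, and its {\it degree} $\deg(D)$ is the sum of its entries. We write $D\sim D'$, and call $D$ and $D'$ {\it equivalent}, if $D-D'=QS$ for some $S\in\mathbb{Z}^{V(G)}$. Equivalence preserves degree, because the columns of $Q$ sum to zero. To {\it fire} a set $A$ is to replace $D$ by $D-Q\one_A$, which sends one chip along each edge leaving $A$.

A divisor $D$ has {\it positive rank} if, for each vertex $v$, some effective divisor $D'\sim D$ has $D'(v)\geq 1$. The {\it gonality} of $G$ is the least degree of a divisor of positive rank. Such a divisor is equivalent to an effective one, so only effective divisors need be considered.

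The following standard observation (compare \cite{DRSV}) is the only further fact about divisors that we use. Here $w\cdot D:=\sum_v w(v)D(v)$.

\begin{lem}\label{inv}
Let $w\in\mathbb{Z}^{V(G)}$, and suppose that $m$ divides every entry of $Qw$. If $D\sim D'$, then $w\cdot D\equiv w\cdot D'\pmod m$.
\end{lem}

\begin{proof}
If $D-D'=QS$, then $w\cdot(D-D')=w\cdot QS=Qw\cdot S$, since $Q$ is symmetric.
\end{proof}

\section{Treewidth and Bipartite Graphs with Many Twins}\label{twsection}

In this section we compute the gonality of a class of bipartite graphs, and then prove Theorem \ref{main} by finding a $k$-connected graph of treewidth $k$ in the class.

A {\it tree decomposition} of $G$ assigns a {\it bag} of vertices of $G$ to each node of a tree, so that the two ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its {\it width} is one less than the size of its largest bag, and $\tw(G)$ is the least possible width. It is well known that $\tw(G)$ is at least the minimum degree of $G$. Indeed, take an optimal decomposition with the fewest nodes. A bag at a leaf (or the only bag) contains a vertex $v$ that is in no other bag, since otherwise the leaf could be deleted. This bag contains all of $N[v]$.

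The next lemma is the heart of the proof. Its upper bound is a case of \cite[Proposition 3.1]{DJKM}.

\begin{lem}\label{key}
Let $k$ and $t$ be positive integers, and let $G$ be a connected bipartite graph with parts $X$ and $Y$, where $|X|=t$. Suppose that every vertex of $Y$ has degree $k$, and that $kt$ divides $|N(x)\cap N(x')|$ for all $x,x'\in X$, including $x=x'$. Then $\gon(G)=t$.
\end{lem}

\begin{proof}
For $x\in X$, let $w_x:=k\one_{\{x\}}+\one_{N(x)}$. For $y\in Y$, the entry $(Qw_x)(y)$ is $k-k=0$ if $y\in N(x)$, and is $0$ otherwise. For $x'\in X$, we have
\[
(Qw_x)(x')=|N(x')|\,w_x(x')-|N(x)\cap N(x')|\equiv 0\pmod{kt}.
\]
So Lemma \ref{inv} applies to $w_x$ with $m=kt$.

Let $D$ be an effective divisor with $\deg(D)<t$. Every entry of $\sum_{x\in X}w_x$ equals $k$, so
\[
\sum_{x\in X}w_x\cdot D=k\deg(D)<kt.
\]
Hence $w_x\cdot D<k$ for some $x\in X$. Let $D'\sim D$ be effective. The integers $w_x\cdot D$ and $w_x\cdot D'$ are congruent modulo $kt$, and both lie between $0$ and $k\deg(D)<kt$, so they are equal. Thus $kD'(x)\leq w_x\cdot D'<k$, which gives $D'(x)=0$. Therefore $D$ does not have positive rank, and $\gon(G)\geq t$.

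Conversely, $\one_X$ has positive rank, since for each $y\in Y$ it is equivalent to $\one_X+Q\one_{\{y\}}=\one_{X\setminus N(y)}+k\one_{\{y\}}$. So $\gon(G)\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X:=[t]$, and call a $k$-element set $A\subseteq X$ {\it short} if $\max A-\min A\leq k$. Form $G$ from the independent set $X$ by adding, for each short set $A$, exactly $kt$ new vertices with neighbourhood $A$. Let $Y$ be the set of new vertices.

Clearly $|V(G)|>k$. Delete fewer than $k$ vertices from $G$. Each remaining vertex of $Y$ still has a neighbour in $X$. If $x<x'$ are consecutive among the remaining elements of $X$, then $x'-x\leq k$. Since $2\leq k\leq t$, some short set contains both $x$ and $x'$. So they have at least $kt$ common neighbours in $G$, one of which remains. Hence the remaining graph is connected, and $G$ is $k$-connected.

In particular $G$ has minimum degree at least $k$, so $\tw(G)\geq k$. Take a path with nodes $1,\dots,t$, and give node $i$ the bag $\{i,\dots,i+k\}\cap X$. For each $y\in Y$, the bag of node $\min N(y)$ contains $N(y)$; attach to this node a leaf with bag $N[y]$. The result is a tree decomposition of width $k$, so $\tw(G)=k$.

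Finally, for $x,x'\in X$, the number $|N(x)\cap N(x')|$ is $kt$ times the number of short sets containing $x$ and $x'$. By Lemma \ref{key}, $\gon(G)=t$.
\end{proof}

\section{Subgraphs and Chains of Cycles}\label{subsection}

This section is not needed for Theorem \ref{main}. We use Lemma \ref{inv} to recover Hendrey's negative answer to Question \ref{subq}. The example, a chain of cycles inside a grid with two rows, is his. Exact gonalities of such chains are computed in \cite{CDPR,Hendrey}. We settle for a lower bound, which has a quick proof once the chain is long enough.

\begin{thm}[Hendrey \cite{Hendrey}]\label{sub}
For each integer $t\geq 2$, there is a connected graph $G$ with $\gon(G)\leq 2$ that has a connected subgraph $H$ with $\gon(H)\geq t$.
\end{thm}

\begin{proof}
Let $g:=t(2t+1)$, and let $G$ be the grid with $2$ rows and $gt$ columns. Firing the first $i$ columns moves a pair of chips, one on each vertex of column $i$, onto column $i+1$. So $\gon(G)\leq 2$.

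Divide $G$ into $g$ consecutive $2\times t$ grids, and let $C_1,\dots,C_g$ be their boundary cycles, from left to right. These cycles have length $2t$ and partition $V(G)$. Let $H$ be the union of the cycles and the bottom row. From now on we work in $H$. For a divisor $D$, let $R_j(D)$ be the total number of chips on $C_{j+1},\dots,C_g$.

We claim that if $D\sim D'$ are effective, have degree less than $t$, and both vanish on $C_j$, then $R_j(D)=R_j(D')$. Let $w$ be $0$ on the cycles before $C_j$ and $t-1$ on the cycles after it. On $C_j$, let $w$ take the values $0,1,\dots,2t-1$ in cyclic order, with $0$ at the bottom left corner and $t-1$ at the bottom right corner. Every edge not in $C_j$ has ends of equal weight, and a vertex of $C_j$ of weight $a$ has two neighbours on $C_j$, with weights congruent to $a-1$ and $a+1$ modulo $t$. Hence $t$ divides every entry of $Qw$. Lemma \ref{inv} gives $(t-1)R_j(D)\equiv(t-1)R_j(D')\pmod t$. As $R_j(D)$ and $R_j(D')$ lie in $\{0,\dots,t-1\}$, the claim follows.

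Now let $D$ be effective with $\deg(D)<t$. The cycles fall into $t$ runs of $2t+1$ consecutive cycles, and $D$ vanishes on one of these runs, say $C_{p-t},\dots,C_{p+t}$. Let $D'\sim D$ be effective. Since $\deg(D')<t$, it vanishes on some $C_i$ with $p-t\leq i<p$, and on some $C_j$ with $p<j\leq p+t$. By the claim, the number of chips that $D'$ places on $C_{i+1},\dots,C_j$ is
\[
R_i(D')-R_j(D')=R_i(D)-R_j(D)=0.
\]
So $D'$ vanishes on $C_p$. Therefore $D$ does not have positive rank, and $\gon(H)\geq t$.
\end{proof}

\end{document}
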